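\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\E{\mathbb E}\def\P{\mathbb P}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cW{\mathcal W}\def\cA{\mathcal A}
\def\eps{\varepsilon}

\begin{document}

\title{Absence of a collapse transition for a partially directed\\ random heteropolymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the interacting partially directed self-avoiding walk on $\Z^2$ with quenched random self-interactions. A contact between monomers $i$ and $j$ is rewarded by $\beta+s\xi_{ij}$, where the centred variables $\xi_{ij}$ are independent, or are functions of an i.i.d.\ sequence of monomer types, or combine both kinds of randomness. For $s=0$ the polymer has a collapse transition at $\beta_c\approx1.22$.

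We determine what happens to this transition when $s>0$. It survives if and only if $\xi_{ij}$ is \emph{additive}, i.e., the sum of a contribution from $i$ and a contribution from $j$. In all other cases, among which are the random bond model and the hydrophobic-polar model, arbitrarily weak disorder destroys it. The free energy is then infinitely differentiable at all $\beta\in\R$ and $s>0$, and the polymer is extended at every temperature.

For $\beta>\beta_c$ and $s\downarrow0$ the globule is replaced by a ribbon of folds whose mean length is of order $s^{-2}$. We show that the excess free energy is asymptotic to a constant times $s^2$. The constant is given by a variational formula involving a coarse-grained directed polymer in a Gaussian environment.

\medskip\noindent
\emph{AMS subject classifications.} 60K37, 82B44, 82D60.
\end{abstract}

\section{Introduction and main results}\label{S1}

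\subsection{Background}

A long polymer is extended in a good solvent and forms a compact globule in a poor one. The passage between the two states is the \emph{collapse transition}. On a lattice it is modelled by a self-avoiding walk that receives a reward $\beta$ for each contact, i.e., each pair of non-consecutive monomers on neighbouring sites. Zwanzig and Lauritzen \cite{ZL} introduced the version on $\Z^2$ in which steps to the left are forbidden, now called the interacting partially directed self-avoiding walk (IPDSAW).

The homogeneous IPDSAW is understood in great detail. Its transition was located by Binder \emph{et al} \cite{BOVY} and by Brak, Guttmann and Whittington \cite{BGW}, and was rederived from a random walk representation by Nguyen and P\'etr\'elis \cite{NP}. The free energy equals $\beta$ for $\beta\geq\beta_c$ and exceeds $\beta$ for $\beta<\beta_c$, where $\beta_c\approx1.22$ is the solution of
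\begin{equation}\label{Gamma}
\Gamma(\beta_c)=1,\qquad \Gamma(b)=e^{-b}\sum_{d\in\Z}e^{-b|d|/2}\quad(b>0).
\end{equation}
Carmona, Nguyen and P\'etr\'elis \cite{CNP} proved that the excess free energy vanishes with exponent $\frac32$ at $\beta_c$, and that the globule has a deterministic limit shape.

In a \emph{heteropolymer} the reward depends on which monomers meet. The physics literature includes the mean-field theory of Shakhnovich and Gutin \cite{SG} and the numerical work of Kantor and Kardar \cite{KK}. Monari \emph{et al} \cite{MSVO} argued that weak contact disorder does not change the nature of the transition of the undirected walk. Rigorous work on self-interacting random copolymers has dealt mainly with self-averaging (see Soteros and Whittington \cite{SW}), or with charged polymers that interact at self-intersections (see Poisat \cite{Po}). The effect of quenched disorder on the IPDSAW is among the open problems in the review by Carmona \emph{et al} \cite{CNPT}, and we know of no earlier rigorous result on it. Since $\frac32<2$, the Harris criterion suggests that disorder is relevant. By analogy with pinning models (Giacomin and Toninelli \cite{GTa}), one might then expect a transition that persists but is smoother.

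We show that, apart from one degenerate class of interactions, \emph{there is no transition at all}, and we describe the state that takes the place of the globule.

Our treatment of weak disorder is in the spirit of the work of den Hollander and Whittington \cite{dHW} on a copolymer in an emulsion. They cut the polymer into large blocks, describe the sequence of blocks by a coarse-grained directed path in a random environment, and obtain the free energy as the supremum of a \emph{ratio}: free energy per block over number of monomers per block. A transition occurs when some coarse-grained strategy beats a trivial one. Our model has no medium to supply the blocks. Instead, the polymer creates them by folding, and the environment of the coarse-grained path consists of the Gaussian fluctuations of the energies of the folds. The ratio is then always larger than the free energy of the globule.

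Several other known ideas enter. The competition between fluctuations and boundary costs is of the type described by Imry and Ma \cite{IM}. Our upper bound combines coarse-graining with fractional moments, as in Comets and Vargas \cite{CV} and Lacoin \cite{La}. The passage from a two-replica estimate to smoothness follows Giacomin and Toninelli \cite{GTb} (see also Biskup and den Hollander \cite{BdH}). That estimate is obtained here from a Peierls argument and a local modification in the spirit of Kesten \cite{Ke}.

The remainder of Section \ref{S1} contains the model, the theorems, a heuristic discussion and some open questions. Section \ref{S2} collects estimates on entropies and contact energies. The phase diagram is established in Section \ref{S3} and the weak disorder limit in Section \ref{S4}.

\subsection{The model}

Let $\cW_n$ be the set of self-avoiding paths in $\Z^2$ with $n$ vertices that start at the origin and take steps up, down or to the right. The vertices are the monomers, numbered $1,\dots,n$. Monomers with the same first coordinate form a \emph{column}. We identify a path with
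\[
\ell=(\ell_1,\dots,\ell_N)\in\Z^N,\qquad \sum_{k=1}^N(|\ell_k|+1)=n,
\]
where $N=N(\ell)$ is the number of columns and $\ell_k$ is the vertical displacement inside column $k$. The last monomer of column $k$ is $t_k=\sum_{i\leq k}(|\ell_i|+1)$. The set of contacts is
\begin{equation}\label{contacts}
\cC(\ell)=\{(t_k-j,\,t_k+1+j)\colon\,1\leq k<N,\ 1\leq j\leq m_k\},
\end{equation}
where $m_k=(|\ell_k|\wedge|\ell_{k+1}|)\,1\{\ell_k\ell_{k+1}<0\}$. We say that these $m_k$ contacts belong to the \emph{fold at} $t_k$.

Let $(\omega_i)_{i\in\Z}$ and $(\eta_{ij})_{i<j}$ be two independent i.i.d.\ families, with joint law $\P$. Put
\[
\xi_{ij}=J(\omega_i,\omega_j,\eta_{ij}),
\]
where $J$ is real-valued, measurable and symmetric in its first two arguments. Throughout we assume that
\[
\E\,\xi_{12}=0,\qquad \E\,e^{a\xi_{12}}<\infty\quad\text{for all }a\in\R.
\]
For $\beta\in\R$ and $s\geq0$, the Hamiltonian, the partition function and the path measure are
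\[
H_n(\ell)=-\sum_{(i,j)\in\cC(\ell)}(\beta+s\xi_{ij}),\qquad
Z_n=\sum_{\ell\in\cW_n}e^{-H_n(\ell)},\qquad
P_n(\ell)=\frac{e^{-H_n(\ell)}}{Z_n}.
\]
For an interval $I\subset\Z$ we write $Z_I$ for the partition function of the chain made of the monomers in $I$.

The behaviour of the model is governed by the Hoeffding decomposition
\begin{equation}\label{hoeff}
\xi_{ij}=g_i+g_j+h_{ij},\qquad g_i=\E[\xi_{ij}\mid\omega_i],\qquad \sigma^2=\E\,h_{12}^2,\quad\sigma\geq0.
\end{equation}
Both $g_i$ and $h_{ij}$ are centred and have all exponential moments, and $\E[h_{ij}\mid\omega_i]=\E[h_{ij}\mid\omega_j]=0$. We call the disorder \emph{additive} when $\sigma=0$. There are two main examples.
\begin{itemize}
\item \emph{Random bonds.} If $\xi_{ij}=\eta_{ij}$, then $\sigma^2$ is the variance of $\eta_{12}$.
\item \emph{Random copolymers.} Let $\omega_i\in\{A,B\}$, with probabilities $p$ and $1-p$, and let $\xi_{ij}$ be the centred version of $J_{\omega_i\omega_j}$. Then $\sigma=p(1-p)|J_{AA}+J_{BB}-2J_{AB}|$. For $0<p<1$ this is positive in the hydrophobic-polar model, where only $AA$-contacts are rewarded, and for charges $\pm1$.
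\end{itemize}

\subsection{Free energy and phase diagram}

We begin with the existence of the quenched free energy, which is standard and is proved in Section \ref{S2.3}.

\begin{theorem}\label{Tfe}
For all $\beta\in\R$ and $s\geq0$, the limit
\[
f(\beta,s)=\lim_{n\to\infty}\frac1n\log Z_n
\]
exists $\P$-a.s.\ and in $L^1$, and is finite and non-random. The function $f$ is convex and continuous, and $f(\beta,s)\geq f(\beta,0)$. The excess free energy $F(\beta,s)=f(\beta,s)-\beta$ is non-negative, and is non-increasing in $\beta$.
\end{theorem}

The value $\beta$ is the free energy of a globule in which almost all monomers have two contacts. We therefore define the \emph{extended phase} as the open set
\[
\cE=\{(\beta,s)\in\R\times(0,\infty)\colon\,F(\beta,s)>0\}.
\]
The next theorem, proved in Section \ref{S3.1}, identifies $\cE$.

\begin{theorem}\label{Tdich}
Let $s>0$.\\
(i) If $\sigma>0$, then $F(\beta,s)>0$ for all $\beta\in\R$.\\
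(ii) If $\sigma=0$, then there is a $\beta_c(s)\in[\beta_c,\beta_c+\log\E\,e^{-2sg_1}]$ such that $F(\beta,s)=0$ if and only if $\beta\geq\beta_c(s)$. For $\beta>\beta_c(s)$, $\P$-a.s., $N/n\to0$ in $P_n$-probability.
\end{theorem}

Part (i) by itself leaves room for a transition into a globule with a non-trivial free energy. This is ruled out by the following result, proved in Sections \ref{S3.2}--\ref{S3.4}.

\begin{theorem}\label{Text}
(i) $f$ is infinitely differentiable on $\cE$.\\
(ii) For every $(\beta,s)\in\cE$ there are $c,C\in(0,\infty)$ such that, $\P$-a.s.,
\[
\lim_{n\to\infty}P_n\Big(N\geq cn,\ \max_k|\ell_k|\leq C\log n\Big)=1.
\]
\end{theorem}

Thus, when $\sigma>0$, the free energy is smooth on all of $\R\times(0,\infty)$, and the horizontal extension is of order $n$ at every temperature. When $\sigma=0$, there is for each $s>0$ exactly one value of $\beta$ at which the polymer collapses.

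\subsection{Weak disorder}\label{S1.4}

To describe what remains of the collapsed phase when $s$ is small, we need a coarse-grained model. Let $\gamma(k,y)$, $k\geq0$, $y\in\Z$, be independent standard normal variables. A \emph{coarse-grained path} with $R$ steps is a vector $d\in\Z^R$, with which we associate
\[
v_0=y_0=0,\qquad v_k=v_{k-1}+d_k,\qquad y_k=y_{k-1}+v_k,\qquad \|d\|=\sum_{k=1}^R|d_k|.
\]
Here $v_k$ stands for the deviation of the length of the $k$-th column from a large reference length, and $y_k$ for the resulting shift of the $k$-th fold along the chain. For $\Pi\subset\Z^R$ and $x>0$, put
\begin{equation}\label{Q}
Q(\Pi;\beta,x)=\sum_{d\in\Pi}\exp\Big[-\beta\big(R+\tfrac12\|d\|\big)+\sqrt x\sum_{k=0}^{R-1}\gamma(k,y_k)\Big].
\end{equation}
With $\Pi_R(v,y)=\{d\in\Z^R\colon\,v_R=v,\,y_R=y\}$ and $\log0=-\infty$, define
\begin{equation}\label{Psi}
\phi(\beta,x)=\sup_{R\in\N}\ \sup_{v,y\in\Z}\ \frac1R\,\E\log Q(\Pi_R(v,y);\beta,x),\qquad
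\Psi(\beta)=\sup_{x>0}\frac{\phi(\beta,x)}{x}.
\end{equation}
So $\phi$ is the quenched free energy per step of a directed polymer built on an integrated random walk, optimised over the endpoint.

\begin{theorem}\label{Tweak}
Let $\sigma>0$ and $\beta>\beta_c$.\\
(i) $\Psi$ is convex on $(\beta_c,\infty)$, and
\[
\frac1{6\pi\beta}\leq\Psi(\beta)\leq\frac{\beta_c}{2\beta}.
\]
(ii) The excess free energy satisfies
\[
\lim_{s\downarrow0}\frac{F(\beta,s)}{\sigma^2s^2}=\Psi(\beta).
\]
(iii) There are $0<c_1<c_2<\infty$ such that, for all sufficiently small $s>0$, $\P$-a.s.,
\[
\lim_{n\to\infty}P_n\big(c_1s^2n\leq N\leq c_2s^2n\big)=1.
\]
\end{theorem}

Theorem \ref{Tweak} is proved in Section \ref{S4}. The ratio in \eqref{Psi} is the counterpart of the ratio in \cite{dHW}: a column of $x/(\sigma s)^2$ monomers contributes $\phi(\beta,x)$ to the excess free energy, and the polymer selects the best $x$. Note that $\Psi$ does not depend on the law of the disorder.

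\subsection{Heuristic explanation}

Suppose that the polymer folds back and forth in columns of length $L$. Compared with a perfect globule, it loses an energy of order $\beta$ per column. Moving a fold along the chain by a single monomer costs a further amount of order $\beta$, but it gives \emph{every} monomer in the fold a new partner. This resamples a random energy of order $\sigma s\sqrt L$. By taking the better position at each fold, the polymer gains roughly $(\sigma s\sqrt L-\beta)/L$ per monomer. The gain is positive for large $L$ and is largest when $L$ is of order $(\beta/\sigma s)^2$. For additive disorder a change of partners has no effect on the energy, and so the mechanism is absent.

\subsection{Open problems}

\begin{itemize}
\item[1.] Is $f$ analytic on $\cE$?
\item[2.] What is the order of the transition in the additive case?
\item[3.] Is the supremum over $x$ in \eqref{Psi} attained at a unique point?
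\item[4.] Our proofs rely on the globule of the IPDSAW having zero entropy per monomer, and they say nothing about the undirected walk. For which intermediate classes of paths does the transition survive?
\end{itemize}

\section{Preparations}\label{S2}

Section \ref{S2.1} deals with the entropy of paths and Section \ref{S2.2} with sums of contact energies. Theorem \ref{Tfe} is proved in Section \ref{S2.3}.

\subsection{Path entropies}\label{S2.1}

Define the \emph{deficit} of $\ell\in\cW_n$ as $D(\ell)=n-|\cC(\ell)|$. As in \cite{NP}, put $V_k=(-1)^k\ell_k$ for $1\leq k\leq N$, and $V_0=V_{N+1}=0$.

\begin{lemma}\label{Lent}
For all $\ell\in\cW_n$,
\begin{equation}\label{deficit}
D(\ell)=N+\frac12\sum_{k=0}^N|V_{k+1}-V_k|.
\end{equation}
Consequently, for $b>0$, the sum of $e^{-bD(\ell)}$ over the paths in $\cW_n$ with $N$ columns is at most $\Gamma(b)^N$.
\end{lemma}

\begin{proof}
We have $m_k=\frac12(|V_k|+|V_{k+1}|-|V_{k+1}-V_k|)$, and the right-hand side vanishes for $k=0$ and $k=N$. Sum over $0\leq k\leq N$ and use $\sum_k|V_k|=n-N$ to get \eqref{deficit}. For the second claim, drop the term $k=N$ and sum freely over the other increments.
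\end{proof}

Note that $\Gamma$ is strictly decreasing. Each monomer has at most two contacts. Let $e_i(\ell)\in\{0,1,2\}$ be two minus the number of contacts of monomer $i$, so that $\sum_ie_i=2D$. Inserting \eqref{hoeff} into the Hamiltonian gives
\begin{equation}\label{Hdec}
-H_n(\ell)=\beta n+2s\sum_{i=1}^ng_i-\beta D(\ell)-s\sum_{i=1}^ne_i(\ell)g_i+s\sum_{(i,j)\in\cC(\ell)}h_{ij}.
\end{equation}

\subsection{Contact energies}\label{S2.2}

A \emph{matching} is a set of disjoint pairs. The contacts of the odd-numbered folds of a path form a matching, and so do those of the even-numbered folds.

\begin{lemma}\label{Lmgf}
Let $X=\xi$ or $X=h$, and put $\Lambda(a)=\log\E\,e^{aX_{12}}$. If the finite set $\cC$ is a union of two matchings, then
\[
\E\exp\Big[a\sum_{(i,j)\in\cC}X_{ij}\Big]\leq\exp\big[\tfrac12\Lambda(2a)|\cC|\big],\qquad a\in\R.
\]
There is a $c_0\in(0,\infty)$ such that the right-hand side is at most $e^{c_0a^2|\cC|}$ when $|a|\leq1$.
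\end{lemma}

\begin{proof}
The variables indexed by a matching are independent. Apply Cauchy--Schwarz, and use that $\Lambda$ is smooth with $\Lambda(0)=\Lambda'(0)=0$.
\end{proof}

The random energy of a fold at $t$ with $m$ contacts, and its non-additive part, are
\[
S_t(m)=\sum_{j=1}^m\xi_{t-j,\,t+1+j},\qquad T_t(m)=\sum_{j=1}^mh_{t-j,\,t+1+j}.
\]

\begin{lemma}\label{Lclt}
Fix $p\in\N$. For each $m$, let $z_1,\dots,z_p$ be distinct integers, which may depend on $m$. As $m\to\infty$, the vector $m^{-1/2}(T_{z_1}(m),\dots,T_{z_p}(m))$ converges in law to a vector of independent $N(0,\sigma^2)$ variables.
\end{lemma}

\begin{proof}
The $pm$ pairs that occur are distinct, because a pair $(i,j)$ in the fold at $t$ has $i+j=2t+1$. The corresponding $h_{ij}$ are uncorrelated. Indeed, for disjoint pairs they are independent, while for two pairs sharing a monomer $i$ they are independent and centred given $\omega_i$. Hence the covariance matrix is $\sigma^2$ times the identity.

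Each monomer lies in at most $p$ of the pairs. A joint cumulant of $q$ of the $h_{ij}$ vanishes unless their pairs form a connected graph, and there are $O(m)$ such $q$-tuples. So the cumulants of order $q\geq3$ of the vector are $O(m^{1-q/2})$, and the claim follows by the method of moments.
\end{proof}

\subsection{Proof of Theorem \ref{Tfe}}\label{S2.3}

Let $I$ and $I'$ be adjacent intervals, carrying paths $\ell$ and $\ell'$. The reflection $\ell'\mapsto-\ell'$ preserves the energy, and at least one of the concatenations $(\ell,\pm\ell')$ has no contact at the junction. Hence
\begin{equation}\label{super}
Z_{I\cup I'}\geq\tfrac12Z_IZ_{I'}.
\end{equation}
The $2^{n-1}$ paths without downward steps have no contacts, so $Z_n\geq2^{n-1}$. By Lemma \ref{Lmgf} and $|\cW_n|\leq3^n$, $\E Z_n$ grows at most exponentially. The disorder is ergodic under the shift, so Kingman's theorem applied to $\log(Z_I/2)$ gives the convergence, with
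\begin{equation}\label{sup}
f(\beta,s)=\sup_n\frac1n\E\log(Z_n/2)\geq\log2.
\end{equation}
All this holds for negative $s$ as well. As a finite limit of convex functions on $\R^2$, $f$ is convex and continuous. Jensen's inequality gives $f(\beta,s)\geq f(\beta,0)$, and $f(\beta,0)\geq\beta$ by the result quoted above \eqref{Gamma}. Finally, $e^{-\beta n}Z_n$ is non-increasing in $\beta$ because $|\cC(\ell)|\leq n$. \qed

\section{Analysis of the phase diagram}\label{S3}

Theorem \ref{Tdich} is proved in Section \ref{S3.1}. In Section \ref{S3.2} we show that long columns are rare in $\cE$, and in Section \ref{S3.3} that two independent copies of the polymer frequently have a column of one monomer at the same place. Theorem \ref{Text} is deduced in Section \ref{S3.4}.

\subsection{Proof of Theorem \ref{Tdich}}\label{S3.1}

(i) Let $L\geq3$ and $n=NL$. Consider the paths with $N$ columns, pointing alternately up and down, whose folds are at
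\[
t_k=kL+y_k,\qquad y_k\in\{0,1\},\quad1\leq k<N.
\]
They satisfy $L-2\leq m_k\leq L$. Choose each $y_k$ so as to maximise $S_{kL+y_k}(L-2)$. The fold has at most two further contacts, and these lie among four pairs that do not depend on the choices made. Keep only this path in $Z_n$, take expectations and let $N\to\infty$. Since $\max(a,b)=\frac12(a+b+|a-b|)$, we obtain
\begin{equation}\label{ratio}
F(\beta,s)\geq\frac{\frac s2\,\E|S_0(L-2)-S_1(L-2)|-2|\beta|-4s\,\E|\xi_{12}|}{L}.
\end{equation}
The additive parts telescope:
\[
S_0(m)-S_1(m)=T_0(m)-T_1(m)+g_{-m}-g_0+g_2-g_{m+2}.
\]
By Lemma \ref{Lclt} and Fatou's lemma, $\liminf_{m\to\infty}m^{-1/2}\E|S_0(m)-S_1(m)|\geq2\sigma/\sqrt\pi>0$. Hence the right-hand side of \eqref{ratio} is positive for large $L$.

\medskip\noindent
(ii) Here $h_{ij}=0$ a.s. Put $\mu=\log\E\,e^{-2sg_1}$. By Jensen's inequality, $\E\,e^{-se_ig_i}\leq e^{\mu e_i/2}$. So \eqref{Hdec} and Lemma \ref{Lent} give, for $\beta\geq\beta_c+\mu$,
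\[
\E\Big[Z_n\,e^{-\beta n-2s\sum_ig_i}\Big]\leq\sum_{\ell\in\cW_n}e^{-(\beta-\mu)D(\ell)}\leq n.
\]
Therefore $F(\beta,s)=0$ for such $\beta$. For $\beta<\beta_c$ we have $F(\beta,s)\geq F(\beta,0)>0$. Since $F$ is continuous and non-increasing in $\beta$, this yields $\beta_c(s)$.

If $\delta=\beta-\beta_c(s)>0$, then the $P_n$-expectation of $e^{\delta D}$ is $e^{\delta n}Z_n(\beta-\delta,s)/Z_n(\beta,s)$, which is $e^{o(n)}$ a.s. As $N\leq D$, the last claim follows from Markov's inequality. \qed

\subsection{Long columns}\label{S3.2}

Fix a point of $\cE$. By \eqref{sup}, at this point $f>\beta^+=\max(\beta,0)$. Hence there are $\eps>0$, $n_0\in\N$ and a compact neighbourhood $U\subset\cE$ of the point such that
\begin{equation}\label{n0}
\frac1{n_0}\E\log(Z_{n_0}/2)\geq\beta^++4\eps\qquad\text{on }U.
\end{equation}
Until the end of Section \ref{S3}, all constants are uniform in $(\beta,s)\in U$ and in $n$, and $c,C\in(0,\infty)$ may change from line to line. Let $Z_I^{>K}$ be the contribution to $Z_I$ of the paths in which every column has more than $K$ monomers.

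\begin{lemma}\label{Lgap}
There is a $K\in\N$ such that, for all $r\in\N$,
\[
\P\big(Z_r^{>K}/Z_r>e^{-2\eps r}\big)\leq Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
By \eqref{super}, $\log Z_r$ is at least the sum of $\lfloor r/n_0\rfloor$ independent copies of $\log(Z_{n_0}/2)$. These are bounded below and have bounded second moments. So \eqref{n0} and Chernoff's bound give
\[
\P\big(Z_r<e^{(\beta^++3\eps)r}\big)\leq Ce^{-cr}.
\]
The number of paths contributing to $Z_r^{>K}$ is at most
\[
\sum_{N\leq r/K}\binom rN2^N\leq K^{r/K}(1+2/K)^r\leq e^{\eps_Kr},\qquad\eps_K=\frac{2+\log K}K.
\]
Choose $\theta\in(0,1]$ such that $\theta s\leq1$ and $c_0\theta s^2\leq\eps/4$ on $U$, and then $K$ such that $\eps_K\leq\theta\eps/4$. By the subadditivity of $z\mapsto z^\theta$ and Lemma \ref{Lmgf},
\[
\E\big[(Z_r^{>K})^\theta\big]\leq e^{(\eps_K+\theta\beta^++c_0\theta^2s^2)r}\leq e^{\theta(\beta^++\eps/2)r}.
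\]
Hence $\P(Z_r^{>K}>e^{(\beta^++\eps)r})\leq e^{-\theta\eps r/2}$. The two estimates give the claim.
\end{proof}

We fix this $K$ and introduce a second threshold $K'\geq2K+2$. A monomer is called \emph{bad} when its column has at least $K'$ monomers.

\begin{proposition}\label{Pbad}
If $K'$ is large enough, then for every interval $I\subset[1,n]$ of $r$ monomers,
\[
\E\,P_n\big(I\text{ contains more than }r/4\text{ bad monomers}\big)\leq e^{-cr}.
\]
\end{proposition}

\begin{proof}
A \emph{run} is the set of monomers in a maximal sequence of consecutive columns that all have more than $K$ monomers. Each bad monomer lies in a run of length at least $K'$. For an interval $B=[u,v]$, put
\[
W(B)=4\,e^{Y_{u-1}+Y_v}\,\frac{Z_B^{>K}}{Z_B},\qquad Y_t=\sum_{j=1}^K|\beta+s\xi_{t-j,\,t+1+j}|.
\]

Let $B_1,\dots,B_q\subset[1,n]$ be disjoint intervals, listed from left to right, and let $A_0,A_1,\dots$ be the intervals that make up their complement in $[1,n]$. If $B_a=[u,v]$ is a run, then the columns next to it have at most $K$ monomers. The contacts between $B_a$ and the rest of the chain therefore contribute at most $Y_{u-1}+Y_v$ to $-H_n$. So the total weight of the paths for which all the $B_a$ are runs is at most
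\[
\prod_aZ_{A_a}\prod_{a=1}^q\tfrac14W(B_a)Z_{B_a}.
\]
On the other hand, $Z_n\geq4^{-q}\prod_aZ_{A_a}\prod_aZ_{B_a}$ by \eqref{super}. Applying these two bounds to the subfamily of those $B_a$ with $W(B_a)<1$, we get
\begin{equation}\label{peierls}
P_n(B_1,\dots,B_q\text{ are runs})\leq\prod_{a=1}^q\big(1\wedge W(B_a)\big).
\end{equation}

Since $Y_t$ has exponential moments, Lemma \ref{Lgap} shows that $W(B)\leq4e^{-\eps|B|}$ outside an event of probability $Ce^{-c|B|}$. Thus $\E[1\wedge W(B)]\leq Ce^{-c|B|}$, with constants not depending on $K'$. The variable $W([u,v])$ involves only the monomers in $[u-K-1,v+K+1]$. If all $|B_a|\geq K'$, then the factors in \eqref{peierls} with odd $a$ are independent, and so are those with even $a$. By Cauchy--Schwarz there is a $c'>0$ such that, for all large $K'$ and all such families,
\[
\E\,P_n(B_1,\dots,B_q\text{ are runs})\leq\prod_{a=1}^qe^{-4c'|B_a|}.
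\]

On the event in the proposition, the runs of length at least $K'$ that meet $I$ have total length at least $r/4$. At most $r(1+b)$ intervals of length $b$ meet $I$. Summing over all families, we bound the expected probability by
\[
e^{-c'r/2}\prod_{B\cap I\neq\emptyset,\ |B|\geq K'}\big(1+e^{-2c'|B|}\big)
\leq\exp\Big[-\frac{c'r}2+r\sum_{b\geq K'}(1+b)e^{-2c'b}\Big].
\]
For large $K'$ this is at most $e^{-c'r/4}$.
\end{proof}

\subsection{Flat monomers}\label{S3.3}

From now on $K'$ is fixed as well. A monomer is called \emph{flat} when it forms a column by itself. No contact involves a flat monomer or joins monomers on opposite sides of it. Let $(\ell,\ell')$ have law $P_n^{\otimes2}$, with the same disorder in both copies.

\begin{proposition}\label{Pflat}
For every interval $I\subset[1,n]$ of $r$ monomers,
\[
\E\,P_n^{\otimes2}\big(\text{no monomer of $I$ is flat in both $\ell$ and $\ell'$}\big)\leq Ce^{-cr}.
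\]
\end{proposition}

\begin{proof}
Let $Y'_z$ be the sum of $|\beta+s\xi_{ij}|$ over all pairs $i<j$ in $[z-2K',z+2K']$. If $z$ is not bad, then these pairs include all contacts that involve the column of $z$. Choose $M$ such that $\P(Y'_z>M)\leq\frac18$. Call $z\in I$ \emph{usable} when $Y'_z\leq M$ and $z$ is bad in neither $\ell$ nor $\ell'$.

The $Y'_z$ are i.i.d.\ along each residue class modulo $4K'+1$. By Hoeffding's inequality, outside an event of probability $Ce^{-cr}$ at most $r/4$ of the $z\in I$ have $Y'_z>M$. Together with Proposition \ref{Pbad}, this shows that at least $r/4$ monomers are usable, outside an event of averaged probability $Ce^{-cr}$. In that case some residue class modulo $K'$ contains at least $r/(4K')$ usable monomers.

Fix the disorder, and let $I'$ be the intersection of $I$ with a residue class modulo $K'$. Let $\cA$ be the set of pairs $(\ell,\ell')$ such that no monomer of $I'$ is flat in both paths, while the set $G=G(\ell,\ell')$ of usable monomers in $I'$ has size at least $r/(4K')$. It suffices to show that
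\begin{equation}\label{pattern}
P_n^{\otimes2}(\cA)\leq(1+\kappa)^{-r/(4K')},\qquad\kappa=e^{-2M}(2K'^2)^{-2}.
\end{equation}

For $(\ell,\ell')\in\cA$ and $A\subset G$, define $\Phi_A(\ell,\ell')$ as follows. In both paths, replace each column containing a monomer of $A$ by the same number of flat monomers. This map has three properties.
\begin{itemize}
\item No contact is created, and only contacts of the replaced columns are removed. Hence $P_n^{\otimes2}(\Phi_A(\ell,\ell'))\geq e^{-2M|A|}P_n^{\otimes2}(\ell,\ell')$.
\item A replaced column has fewer than $K'$ monomers, so it contains only one element of $I'$. Hence $A$ is exactly the set of elements of $I'$ that are flat in both images. In particular, the image determines $A$.
\item A replaced column is specified by its two ends and its direction. Hence an image comes from at most $(2K'^2)^{2|A|}$ pairs in $\cA$.
\end{itemize}
It follows that
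\[
\sum_{(\ell,\ell')\in\cA}(1+\kappa)^{|G|}P_n^{\otimes2}(\ell,\ell')
\leq\sum_{(\ell,\ell')\in\cA}\ \sum_{A\subset G}(2K'^2)^{-2|A|}P_n^{\otimes2}(\Phi_A(\ell,\ell'))\leq1,
\]
which proves \eqref{pattern}.
\end{proof}

\subsection{Proof of Theorem \ref{Text}}\label{S3.4}

We start with (ii). If at most $n/4$ monomers are bad, then $N\geq3n/(4K')$. If $|\ell_k|\geq r$ for some $k$, then some interval of $r$ monomers contains no flat monomer. By Propositions \ref{Pbad} and \ref{Pflat},
\[
\E\,P_n\Big(N<\frac{3n}{4K'}\ \text{ or }\ \max_k|\ell_k|\geq r\Big)\leq e^{-cn}+Cne^{-cr}.
\]
When $r$ is a large multiple of $\log n$ this is summable in $n$, and (ii) follows.

We turn to (i). Write $\langle\cdot\rangle$ for expectation under $P_n$ or $P_n^{\otimes2}$, and define
\[
\chi_i=\sum_{j>i}1\{(i,j)\in\cC(\ell)\},\qquad\zeta_i=\sum_{j>i}\xi_{ij}1\{(i,j)\in\cC(\ell)\}.
\]
Each sum has at most one non-zero term, and $-H_n=\sum_i(\beta\chi_i+s\zeta_i)$. If $(i,j)$ is a contact, then no monomer in $[i,j]$ is flat. So Cauchy--Schwarz and Proposition \ref{Pflat} give, for every $p\in\N$,
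\begin{equation}\label{moments}
\E\langle|\zeta_i|^p\rangle\leq\sum_{j>i}\big(\E|\xi_{12}|^{2p}\big)^{1/2}Ce^{-c(j-i)}\leq C_p.
\end{equation}

Let $u<v$. Let $A$ be a product of at most $k$ of the variables $\chi_i,\zeta_i$ with $i\leq u$, and let $B$ be such a product with $i\geq v$. Their covariance under $P_n$ is
\[
\mathrm{Cov}(A,B)=\big\langle A(\ell)\,[B(\ell)-B(\ell')]\big\rangle.
\]
On the event that some monomer in $[u,v]$ is flat in both paths, exchange the parts of $\ell$ and $\ell'$ that follow the first such monomer. This is an involution of the event that preserves $P_n^{\otimes2}$, fixes $A(\ell)$, and interchanges $B(\ell)$ and $B(\ell')$. The event therefore contributes zero. On its complement we use H\"older's inequality, \eqref{moments} and Proposition \ref{Pflat}, to obtain
\begin{equation}\label{cov}
\E\big[\mathrm{Cov}(A,B)^2\big]\leq C_ke^{-c(v-u)}.
\end{equation}

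A partial derivative of order $k$ of $\log Z_n$ with respect to $(\beta,s)$ is a sum, over $i_1,\dots,i_k\in[1,n]$, of joint cumulants under $P_n$ of $k$ variables, the $a$-th of which is $\chi_{i_a}$ or $\zeta_{i_a}$. Let $\varrho=\max_ai_a-\min_ai_a$. If $\varrho>0$, then a gap of length at least $\varrho/k$ separates the indices into two groups. The cumulant is a polynomial in mixed moments, and it vanishes when each of these moments is factorised across the gap. Hence it is a sum of boundedly many terms, each of which is a covariance across the gap times a product of moments. By \eqref{moments} and \eqref{cov}, its expected absolute value is at most $C_ke^{-c\varrho/k}$. For $\varrho=0$ the same bound follows from \eqref{moments}.

The sum of these bounds over $i_1,\dots,i_k$ is $O(n)$. For fixed $n$, the derivatives of $\log Z_n$ are bounded by polynomials in the $|\xi_{ij}|$, so differentiation commutes with $\E$. We conclude that each derivative of $\frac1n\E\log Z_n$ is bounded on $U$, uniformly in $n$. By the Arzel\`a--Ascoli theorem, the limit $f$ is infinitely differentiable in the interior of $U$. \qed

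\section{Analysis of the weak disorder limit}\label{S4}

Theorem \ref{Tweak}(i) is proved in Section \ref{S4.1}. In Section \ref{S4.2} we remove the additive part of the disorder, and in Section \ref{S4.3} we study a single block of columns. The blocks are put together in Section \ref{S4.4} to give Theorem \ref{Tweak}(ii). Theorem \ref{Tweak}(iii) is proved in Section \ref{S4.5}. After replacing $(J,s)$ by $(J/\sigma,\sigma s)$, we may and do assume that $\sigma=1$. We also take $s\leq\frac12$.

\subsection{Proof of Theorem \ref{Tweak}(i)}\label{S4.1}

For $b>0$ we have
\begin{equation}\label{count}
\sum_{d\in\Z^R}e^{-b(R+\frac12\|d\|)}=\Gamma(b)^R.
\end{equation}
With $\theta=\beta_c/\beta$, Jensen's inequality and \eqref{count} give
\[
\E\log Q\leq\theta^{-1}\log\E\,Q^\theta\leq\theta^{-1}R\log\Gamma(\beta_c)+\tfrac12\theta xR=\tfrac12\theta xR,
\]
which is the upper bound. Being a supremum of convex functions of $\beta$, $\Psi$ is convex. In particular, it is continuous on $(\beta_c,\infty)$.

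For the lower bound, let $y_k\in\{0,1\}$ maximise $\gamma(k,y_k)$ for $1\leq k\leq R-2$, and put $y_{-1}=y_0=y_{R-1}=y_R=0$. This defines a path in $\Pi_R(0,0)$ with $d_k=y_k-2y_{k-1}+y_{k-2}$. For $3\leq k\leq R-2$ we have $\E|d_k|=1$ and $\E\,\gamma(k,y_k)=1/\sqrt\pi$. Letting $R\to\infty$, we find $\phi(\beta,x)\geq\sqrt{x/\pi}-\frac32\beta$. Now take $x=9\pi\beta^2$. \qed

\subsection{Removal of the additive part}\label{S4.2}

For $\cA\subset\cW_n$, define
\[
\widetilde Z_n(\cA;\beta,s)=\sum_{\ell\in\cA}\exp\Big[-\beta D(\ell)+s\sum_{(i,j)\in\cC(\ell)}h_{ij}\Big],
\]
and write $\widetilde Z_n$ when $\cA=\cW_n$. By Theorem \ref{Tfe} with $h$ in place of $\xi$, the limit $\widetilde F(\beta,s)=\lim_{n\to\infty}\frac1n\E\log\widetilde Z_n$ exists.

Since $0\leq e_i\leq2$ and $\sum_ie_i=2D$, for every $\delta>0$ we have
\begin{equation}\label{additive}
\Big|s\sum_{i=1}^ne_ig_i\Big|\leq\delta D+2\sum_{i=1}^n\big(s|g_i|-\tfrac12\delta\big)^+.
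\end{equation}
Put $\rho_\delta(s)=2\,\E(s|g_1|-\frac12\delta)^+$, which is $O(s^3)$ for fixed $\delta$. By \eqref{Hdec} and \eqref{additive},
\[
\widetilde F(\beta+\delta,s)-\rho_\delta(s)\leq F(\beta,s)\leq\widetilde F(\beta-\delta,s)+\rho_\delta(s).
\]
As $\Psi$ is continuous, Theorem \ref{Tweak}(ii) follows once we show that
\begin{equation}\label{goal}
\lim_{s\downarrow0}s^{-2}\widetilde F(\beta,s)=\Psi(\beta)\qquad\text{for all }\beta>\beta_c.
\end{equation}

\subsection{Free energy per block}\label{S4.3}

We describe columns by the variables $V_k$ of Section \ref{S2.1}. A \emph{block} consists of $R$ consecutive columns, together with the fold that precedes each of them. Suppose that the column before the block has value $V$ and ends at monomer $t$. The block is then specified by its increments $d\in\Z^R$, through
\[
V_k=V+v_k,\qquad t_0=t,\qquad t_k=t_{k-1}+|V_k|+1,\qquad m_k=\tfrac12\big(|V_k|+|V_{k+1}|-|d_{k+1}|\big).
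\]
It has $\nu=t_R-t$ monomers and at most $\nu$ contacts. For $\Pi\subset\Z^R$, its partition function is
\[
X_{t,V}(\Pi)=\sum_{d\in\Pi}\exp\Big[-\beta\big(R+\tfrac12\|d\|\big)+s\sum_{k=0}^{R-1}T_{t_k}(m_k)\Big].
\]
The law of $X_{t,V}(\Pi)$ does not depend on $t$, and $X_{t,-V}(-\Pi)=X_{t,V}(\Pi)$. When $V>\|d\|$, we have
\begin{equation}\label{positive}
t_k=t+k(V+1)+y_k,\qquad m_k=V+\min(v_k,v_{k+1}),\qquad\nu=R(V+1)+y_R.
\end{equation}

\begin{lemma}\label{Lblock}
Let $\Pi\subset\Z^R$ be finite and non-empty. Let $s\downarrow0$ and $s^2V\to x\in(0,\infty)$. Then, with $X=X_{0,V}(\Pi)$ and $Q=Q(\Pi;\beta,x)$,
\[
\E\log X\to\E\log Q,\qquad\E\,X^a\to\E\,Q^a\quad(0<a\leq1).
\]
\end{lemma}

\begin{proof}
For large $V$, \eqref{positive} holds for all $d\in\Pi$. The difference $T_{t_k}(m_k)-T_{t_k}(V)$ has a bounded number of terms, so it tends to zero in probability after multiplication by $s$. Only finitely many pairs $(k,y)$ occur, and for large $V$ the positions $k(V+1)+y$ are distinct. By Lemma \ref{Lclt}, the variables $sT_{k(V+1)+y}(V)$ converge jointly in law to $\sqrt x\,\gamma(k,y)$. Hence $X\to Q$ in law. Since $s^2\nu$ stays bounded, Lemma \ref{Lmgf} shows that $\E X^2$ and $\E X^{-2}$ stay bounded. This gives the required uniform integrability.
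\end{proof}

For the upper bound we need an estimate that covers blocks of every shape. The \emph{type} of a block is
\[
\tau=(u,V',\nu),\qquad u=\|d\|,\quad V'=V_R.
\]
Let $\Pi(V,\tau)$ be the set of increments that produce the type $\tau$ when starting from $V$. We consider only types for which this set is non-empty. These satisfy
\begin{equation}\label{types}
|V'-V|\leq u,\qquad\big|\nu-R(|V|+1)\big|\leq Ru.
\end{equation}

\begin{proposition}\label{Pblock}
Let $\beta>\beta_c$, $0<\delta\leq\frac14(\beta-\beta_c)$ and $\lambda>\Psi(\beta-2\delta)$. There is a $\theta\in(0,\frac12]$ with the following property. For every $R\in\N$ there is an $s_0>0$ such that, for all $s\leq s_0$, all $V\in\Z$ and all types $\tau=(u,V',\nu)$,
\begin{equation}\label{blockbound}
\frac1{2\theta}\log\E\big[X_{0,V}(\Pi(V,\tau))^{2\theta}\big]\leq\lambda s^2\nu-\delta\big(R+\tfrac12u\big).
\end{equation}
\end{proposition}

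\begin{proof}
Note that $\lambda>0$. Put
\[
a_0=1\wedge\frac\lambda{2c_0},\qquad\theta=\frac{a_0}2\wedge\big(\lambda-\Psi(\beta-2\delta)\big),\qquad\Delta=R+\tfrac12u,
\]
and abbreviate $X=X_{0,V}(\Pi(V,\tau))$. By \eqref{count}, $|\Pi(V,\tau)|\leq e^{b\Delta}\Gamma(b)^R$ for all $b>0$. For $2\theta\leq a\leq1$, Jensen's inequality, the subadditivity of $z\mapsto z^a$ and Lemma \ref{Lmgf} give
\begin{equation}\label{crude}
\frac1{2\theta}\log\E X^{2\theta}\leq\frac1a\log\E X^a\leq\frac{b\Delta+R\log\Gamma(b)}a-\beta\Delta+c_0as^2\nu.
\end{equation}
We distinguish three cases.

\medskip\noindent
\emph{Short columns.} Take $a=1$ and $b=\beta_c$. The right-hand side of \eqref{crude} is then at most $-4\delta\Delta+c_0s^2\nu$. So \eqref{blockbound} holds when $c_0s^2\nu\leq\delta R$.

\medskip\noindent
\emph{Long or irregular columns.} Take $a=a_0$ and $b=\frac12a_0\beta$, and put $A=a_0^{-1}\log^+\Gamma(b)$. The right-hand side of \eqref{crude} is at most $AR-\frac12\beta\Delta+\frac12\lambda s^2\nu$. Since $\delta\leq\frac14\beta$, \eqref{blockbound} holds when $AR\leq\frac14\beta\Delta+\frac12\lambda s^2\nu$.

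\medskip\noindent
\emph{Remaining types.} These satisfy
\[
u\leq\frac{8AR}\beta,\qquad\frac\delta{c_0}\leq\frac{s^2\nu}R\leq\frac{2A}\lambda.
\]
Fix $R$, and suppose that \eqref{blockbound} fails for such types along a sequence $s\downarrow0$. Passing to a subsequence, we may assume that $u$ is constant and that $s^2\nu/R\to x\in(0,\infty)$. By \eqref{types}, $s^2|V|\to x$, and by symmetry we may take $V>0$. By \eqref{positive} and \eqref{types}, along a further subsequence $\Pi(V,\tau)$ equals a fixed set
\[
\Pi=\{d\in\Pi_R(v,y)\colon\,\|d\|=u\}.
\]
By Lemma \ref{Lblock}, the left-hand side of \eqref{blockbound} converges to $\frac1{2\theta}\log\E\,Q^{2\theta}$, where $Q=Q(\Pi;\beta,x)$.

We use the Gaussian concentration inequality \cite[Theorem 5.5]{BLM}: if $G$ is a function of independent standard normal variables with Lipschitz constant $L$, then $\log\E\,e^{aG}\leq a\,\E G+\frac12a^2L^2$ for all $a\in\R$. The derivative of $\log Q$ with respect to $\gamma(k,z)$ is $\sqrt x$ times the Gibbs probability of $\{y_k=z\}$. So $\log Q$ has Lipschitz constant at most $\sqrt{xR}$, and
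\[
\frac1{2\theta}\log\E\,Q^{2\theta}\leq\E\log Q(\Pi;\beta,x)+\theta xR
=\E\log Q(\Pi;\beta-2\delta,x)-2\delta\Delta+\theta xR.
\]
By \eqref{Psi}, this is at most $xR\,[\Psi(\beta-2\delta)+\theta]-2\delta\Delta\leq\lambda xR-2\delta\Delta$. But the right-hand side of \eqref{blockbound} converges to $\lambda xR-\delta\Delta$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Tweak}(ii)}\label{S4.4}

We prove \eqref{goal} by means of two bounds.

\medskip\noindent
\emph{Lower bound.} Fix $x$, $R$, $v$, $y$ and a finite non-empty set $\Pi\subset\Pi_R(v,y)$. Let $L=\lfloor x/s^2\rfloor$, with $s$ small. Restrict $\widetilde Z_n$ to the paths that consist of one column with value $L$, followed by $2B$ blocks whose increments lie alternately in $\Pi$ and in $-\Pi$.

By \eqref{positive}, the blocks start alternately from the values $L$ and $L+v$, and they contain $R(L+1)+y$ and $R(L+v+1)-y$ monomers, respectively. Their positions along the chain are therefore deterministic, and $n=L+1+B[2R(L+1)+Rv]$. By \eqref{deficit}, the restricted sum equals $e^{-\beta(L+1)}$ times the product of the partition functions of the blocks. Taking logarithms and expectations, and letting $B\to\infty$, we get
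\[
\widetilde F(\beta,s)\geq\frac{\E\log X_{0,L}(\Pi)+\E\log X_{0,L+v}(-\Pi)}{2R(L+1)+Rv}.
\]
Since $Q(-\Pi;\beta,x)$ and $Q(\Pi;\beta,x)$ have the same law, Lemma \ref{Lblock} yields
\[
\liminf_{s\downarrow0}s^{-2}\widetilde F(\beta,s)\geq\frac{\E\log Q(\Pi;\beta,x)}{xR}.
\]
Let $\Pi$ increase to $\Pi_R(v,y)$, use monotone convergence, and take the supremum over $x,R,v,y$. The right-hand side becomes $\Psi(\beta)$.

\medskip\noindent
\emph{Upper bound.} Let $\delta,\lambda,\theta$ be as in Proposition \ref{Pblock}. Choose $R$ so large that
\begin{equation}\label{chooseR}
\sum_{u\geq0}(2u+1)(2Ru+1)\,e^{-\theta\delta(R+u/2)}\leq\tfrac12,
\end{equation}
and let $s\leq s_0$. By \eqref{types}, for given $V$ and $u$ there are at most $(2u+1)(2Ru+1)$ types.

Append to each $\ell\in\cW_n$ between $1$ and $R$ flat monomers, so that the number of columns becomes a multiple $BR$ of $R$. This operation is injective and leaves the contacts unchanged. Cut the result into $B$ blocks, the first of which starts from $t=0$ and $V=0$. Their types $\tau_b=(u_b,V'_b,\nu_b)$ satisfy $\sum_b\nu_b\leq n+R$ and, by \eqref{deficit},
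\[
D(\ell)\geq\sum_{b=1}^B\big(R+\tfrac12u_b\big)-R.
\]
The sequence of types determines the starting data $(t,V)$ of every block. Write $X_b=X_{t,V}(\Pi(V,\tau_b))$ for the corresponding partition function of block $b$. Then
\[
\widetilde Z_n\leq e^{\beta R}\sum_{B\geq1}\ \sum_{\substack{\tau_1,\dots,\tau_B\\ \nu_1+\dots+\nu_B\leq n+R}}\ \prod_{b=1}^BX_b.
\]

For a fixed sequence of types, $X_b$ involves only the monomers in blocks $b-1$ and $b$, and these form a deterministic interval. So the $X_b$ with odd $b$ are independent, and so are those with even $b$. By Cauchy--Schwarz and Proposition \ref{Pblock},
\[
\E\prod_{b=1}^BX_b^\theta\leq\prod_{b=1}^B\big(\E X_b^{2\theta}\big)^{1/2}
\leq e^{\theta\lambda s^2(n+R)}\prod_{b=1}^Be^{-\theta\delta(R+u_b/2)}.
\]
Summing successively over $\tau_B,\dots,\tau_1$ with the help of \eqref{chooseR}, we arrive at
\[
\E\,\widetilde Z_n^\theta\leq e^{\theta\beta R+\theta\lambda s^2(n+R)}\sum_{B\geq1}2^{-B}.
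\]
By Jensen's inequality, $\widetilde F(\beta,s)\leq\lambda s^2$ for all $s\leq s_0$. Let $s\downarrow0$, then $\lambda\downarrow\Psi(\beta-2\delta)$, and finally $\delta\downarrow0$. This completes the proof of \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{Tweak}(iii)}\label{S4.5}

Put $\delta=\frac12(\beta-\beta_c)$, $\beta'=\beta-\delta$ and $\Psi=\Psi(\beta)$. By \eqref{Hdec}, \eqref{additive} and the law of large numbers, $\P$-a.s.\ and uniformly in $\cA\subset\cW_n$,
\[
P_n(\cA)\leq\widetilde Z_n(\cA;\beta',s)\,e^{-n[F(\beta,s)-\rho_\delta(s)]+o(n)}.
\]
By part (ii), $F(\beta,s)-\rho_\delta(s)>\frac12\Psi s^2$ for small $s$. It therefore suffices to show that, a.s.\ for large $n$,
\begin{equation}\label{last}
\widetilde Z_n(\cA;\beta',s)\leq e^{\Psi s^2n/2}
\end{equation}
for $\cA=\{N>c_2s^2n\}$ and for $\cA=\{N<c_1s^2n\}$. For $0<a\leq1$, Lemmas \ref{Lent} and \ref{Lmgf} give
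\[
\E\big[\widetilde Z_n(\cA;\beta',s)^a\big]\leq e^{c_0a^2s^2n}\sum_N\Gamma(a\beta')^N,
\]
where the sum runs over the values of $N$ allowed in $\cA$.

For the first set, take $a=1$. Since $\Gamma(\beta')<1$, the right-hand side is bounded in $n$ when $c_2\log(1/\Gamma(\beta'))\geq c_0$. For the second set, take $a$ such that $c_0a\leq\Psi/8$, and then $c_1\in(0,c_2)$ such that $c_1\log^+\Gamma(a\beta')\leq a\Psi/8$. The right-hand side is then at most $ne^{a\Psi s^2n/4}$. In both cases \eqref{last} follows from Markov's inequality and the Borel--Cantelli lemma. \qed

\begin{thebibliography}{99}

\bibitem{BOVY} P.-M.\ Binder, A.L.\ Owczarek, A.R.\ Veal and J.M.\ Yeomans, Collapse transition in a simple polymer model: exact results, J.\ Phys.\ A 23 (1990).

\bibitem{BdH} M.\ Biskup and F.\ den Hollander, A heteropolymer near a linear interface, Ann.\ Appl.\ Probab.\ 9 (1999).

\bibitem{BLM} S.\ Boucheron, G.\ Lugosi and P.\ Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

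\bibitem{BGW} R.\ Brak, A.J.\ Guttmann and S.G.\ Whittington, A collapse transition in a directed walk model, J.\ Phys.\ A 25 (1992).

\bibitem{CNP} P.\ Carmona, G.B.\ Nguyen and N.\ P\'etr\'elis, Interacting partially directed self avoiding walk. From phase transition to the geometry of the collapsed phase, Ann.\ Probab.\ 44 (2016); arXiv:1306.4887.

\bibitem{CNPT} P.\ Carmona, G.B.\ Nguyen, N.\ P\'etr\'elis and N.\ Torri, Interacting partially directed self-avoiding walk: a probabilistic perspective, J.\ Phys.\ A 51 (2018); arXiv:1802.08745.

\bibitem{CV} F.\ Comets and V.\ Vargas, Majorizing multiplicative cascades for directed polymers in random media, ALEA 2 (2006).

\bibitem{GTa} G.\ Giacomin and F.L.\ Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, Comm.\ Math.\ Phys.\ 266 (2006).

\bibitem{GTb} G.\ Giacomin and F.L.\ Toninelli, The localized phase of disordered copolymers with adsorption, ALEA 1 (2006).

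\bibitem{dHW} F.\ den Hollander and S.G.\ Whittington, Localization transition for a copolymer in an emulsion, arXiv:math/0512374 (2005).

\bibitem{IM} Y.\ Imry and S.-K.\ Ma, Random-field instability of the ordered state of continuous symmetry, Phys.\ Rev.\ Lett.\ 35 (1975).

\bibitem{KK} Y.\ Kantor and M.\ Kardar, Collapse of randomly self-interacting polymers, Europhys.\ Lett.\ 28 (1994).

\bibitem{Ke} H.\ Kesten, On the number of self-avoiding walks, J.\ Math.\ Phys.\ 4 (1963).

\bibitem{La} H.\ Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, Comm.\ Math.\ Phys.\ 294 (2010).

\bibitem{MSVO} P.\ Monari, A.L.\ Stella, C.\ Vanderzande and E.\ Orlandini, Sequence randomness and polymer collapse transitions, Phys.\ Rev.\ Lett.\ 83 (1999); arXiv:cond-mat/9901182.

\bibitem{NP} G.B.\ Nguyen and N.\ P\'etr\'elis, A variational formula for the free energy of the partially directed polymer collapse, J.\ Stat.\ Phys.\ 151 (2013); arXiv:1211.0925.

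\bibitem{Po} J.\ Poisat, Variational representation and estimates for the free energy of a quenched charged polymer model, arXiv:2502.18964 (2025).

\bibitem{SG} E.I.\ Shakhnovich and A.M.\ Gutin, Formation of unique structure in polypeptide chains, Biophys.\ Chem.\ 34 (1989).

\bibitem{SW} C.E.\ Soteros and S.G.\ Whittington, The statistical mechanics of random copolymers, J.\ Phys.\ A 37 (2004).

\bibitem{ZL} R.\ Zwanzig and J.I.\ Lauritzen, Exact calculation of the partition function for a model of two-dimensional polymer crystallization by chain folding, J.\ Chem.\ Phys.\ 48 (1968).

\end{thebibliography}

\end{document}
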